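\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\v{\operatorname{Var}}
\def\cov{\operatorname{Cov}}
\def\med{\operatorname{med}}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\title{Efficient estimation under slow mixing\\ and the mean of trawl processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the level of a stationary sequence with strong mixing coefficients $O((\log n)^{-1-\delta})$, $\delta>0$, can be estimated at rate $\sqrt n$, with a normal limit of smallest possible variance. No moment or structural assumption is needed, and the statement is false for $\delta=0$. Under a Lipschitz condition the location model is locally asymptotically normal. One estimator, which does not use the law of the sequence, attains the optimal variance for all symmetric sequences. This extends Stone's theorem on adaptive estimation from independent observations to mixing sequences, including long memory sequences whose sample mean has a stable limit. For trawl processes with heights of order $j^{-\alpha}$, $1<\alpha<2$, and a regular L\'evy seed of Blumenthal--Getoor index $b$, we find a transition at $b=2(\alpha-1)$. Below it the process is absolutely regular and the optimal rate is $\sqrt n$. Above it the process is not strongly mixing and the optimal rate is $n^{(\alpha-1)/b}$.
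\end{abstract}

\noindent{\it Keywords:} trawl process, long memory, strong mixing, adaptive estimation, local asymptotic normality, L\'evy process.\\
{\it AMS Classification subjects 2020:} 60G10, 60F05, 60G51, 62F12, 62G20, 62M10.

\section{Introduction}

We study the estimation of $\theta\in\R$ from observations
\begin{equation}\label{model}
Y_k=\theta+X_k,\qquad k=1,\dots,n,
\end{equation}
where $X=\{X_k,k\in\Z\}$ is a strictly stationary real sequence. Our motivating example is the discrete-time trawl process
\begin{equation}\label{trawl0}
X_k=\sum_{j=0}^\infty\gamma_{k-j}(a_j)
\end{equation}
of Doukhan, Jakubowski, Lopes and Surgailis (2016) \cite{DJLS}, which has a continuous-time predecessor in \cite{BLSV}. The $\gamma_k$ are i.i.d.\ copies of a {\it seed process} $\gamma$, and the {\it trawl} $\{a_j\}$ is a deterministic null sequence. For the usual seeds, a trawl of order $j^{-\alpha}$ with $1<\alpha<2$ gives non-summable covariances. It was proved in \cite{DJLS} that the sample mean then has a Gaussian limit for diffusion-type seeds and an $\alpha$-stable limit for Poisson-type seeds. Its error is of order $n^{-(\alpha-1)/2}$ and $n^{-(\alpha-1)/\alpha}$, respectively. General L\'evy seeds were treated in \cite{TT}, \cite{PPSV} and, most recently, \cite{GM}. Truncating the observations does not help, since averages of bounded functions of Poisson models of this type also have stable limits \cite{RSS}.

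These results describe particular estimators. The statistical question behind them is how accurately $\theta$ can be estimated at all. In the Poisson-type case the answer turns out to be $n^{-1/2}$ or better, for a reason that is not specific to trawl processes. Let
$$
\alpha_X(n)=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|:\ A\in\sigma(X_k,k\le0),\ B\in\sigma(X_k,k\ge n)\big\}
$$
be the strong mixing coefficients. Assume only that
\begin{equation}\label{M}
\alpha_X(n)=O\big((\log n)^{-1-\delta}\big)\qquad\text{for some }\delta>0.
\end{equation}
We prove the following.
\begin{itemize}
\item There is an estimator $T_n$, depending on the law of $X$, such that $\sqrt n(T_n-\theta)\to{\cal N}(0,V)$, and no estimator does better. If shifts are Lipschitz in total variation, then $V>0$ and the model \eqref{model} is locally asymptotically normal (Theorem \ref{thm1}).
\item A single estimator attains the variance $V$ for {\it every} $X$ which satisfies \eqref{M} and has the same law as $-X$ (Theorem \ref{thm2}).
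\item Condition \eqref{M} cannot be weakened to $\delta=0$ (Proposition \ref{sharp}).
\end{itemize}
For comparison, the central limit theorem for the sample mean essentially requires $\sum_n\alpha_X(n)<\infty$, even for bounded variables \cite{DMR}. Logarithmic rates were known to suffice for the sample mean under the much stronger $\rho$-mixing condition \cite{Ibr}.

For i.i.d.\ errors, Theorem \ref{thm2} is the adaptation theorem of Stone (1975) \cite{Stone}; see also \cite{Beran}, and \cite{PS} for a known error law. The extensions to dependent errors that we know of rely on a model, such as ARMA equations \cite{Kreiss}, conditionally symmetric martingale differences \cite{Hod}, or Gaussian sequences and their neighbourhoods \cite{And}. We are not aware of an earlier efficiency theorem for this problem under mixing alone, or of a root-$n$ estimator for general sequences with non-summable mixing coefficients.

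We then determine which trawl processes with L\'evy seed are mixing, and find the optimal rate for those which are not. Earlier work on this class used weaker dependence coefficients \cite{CS}. For seeds that are regular of index $b$, in the sense of \eqref{reg} below, Theorems \ref{thm3} and \ref{thm4} give the last two columns of the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
 & error of sample mean & strongly mixing & optimal error\\ \hline
$0<b<2(\alpha-1)$ & $n^{-(\alpha-1)/\alpha}$ & yes & $n^{-1/2}$\\
$2(\alpha-1)<b<\alpha$ & $n^{-(\alpha-1)/\alpha}$ & no & $n^{-(\alpha-1)/b}$\\
$\alpha<b\le2$ & $n^{-(\alpha-1)/b}$ & no & $n^{-(\alpha-1)/b}$
\end{tabular}
\end{center}
The column for the sample mean is the picture found in \cite{DJLS}, \cite{TT} and \cite{GM} under their moment and regularity conditions (in continuous time in the last two papers). In the first two rows the partial sums tend to a stable L\'evy process, and in both the sample mean is not rate optimal. In the second row the limit has independent increments although the process is not mixing.

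Our estimators aggregate block statistics robustly, one scale after another. An exceptional event is removed at the scale where it appears, before it can accumulate in a long sum. Iterated medians go back to the remedian \cite{RB}, and Cantor-type blocks were used for mixing sequences in \cite{MPR}. Medians of means \cite{NY} have recently been studied under mixing in \cite{LT}. The new point is that the recursion can be run with a summable loss of variance. The proof of Theorem \ref{thm1}(ii) adapts an idea from the Kagan--Linnik--Rao characterization of the normal law \cite{KLR}.

\section{Estimation of the level of a mixing sequence}\label{sec2}

\subsection{Preliminaries}

A {\it statistic on $n$ points} is a Borel function $S:\R^n\to\R$, and we write $S(X)=S(X_1,\dots,X_n)$. It is {\it equivariant} if $S(x+t\one)=S(x)+t$, where $\one=(1,\dots,1)$, and {\it monotone} if it is nondecreasing in each argument. We call $X$ {\it symmetric} if $X$ and $-X$ have the same law as processes. Put $\psi_h(x)=(-h)\vee(x\wedge h)$. The norm $\|\cdot\|$ of a signed measure is its total variation.

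A {\it window} is a finite interval of integers. Let $F_1,\dots,F_m$ be complex variables with $|F_i|\le1$ which depend on $X$ in successive windows, separated by gaps of at least $g$ indices. Then
\begin{equation}\label{VR}
\Big|\E\prod_{i=1}^mF_i-\prod_{i=1}^m\E F_i\Big|\le16(m-1)\alpha_X(g),
\end{equation}
see \cite{VR}. It is enough here that the last index of each window and the first index of the next differ by at least $g$. Our minimax bounds use the following standard fact.

\begin{lem}\label{bayes}
Suppose that $(\theta+Z,R)$ is observed, where the law of $(Z,R)$ does not depend on $\theta$. For every estimator $\tilde\theta$ and every $x>0$,
$$
\inf_\theta\P_\theta(|\tilde\theta-\theta|\le x)\le Q:=\E\sup_z\P(|Z-z|\le x\mid R).
$$
\end{lem}

\begin{proof}
Average over $\theta\in[-A,A]$, and substitute $y=\theta+Z$ on the event $|Z|\le\sqrt A$. The average is at most
$$
\P(|Z|>\sqrt A)+\frac1{2A}\int_{|y|\le A+\sqrt A}\P(|\tilde\theta(y,R)-y+Z|\le x)\,\d y .
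$$
The integrand is at most $Q$. Let $A\to\infty$.
\end{proof}

\subsection{Recursive winsorization}

For an odd number $M$ of arguments define the winsorized mean
$$
W_h(x_1,\dots,x_M)=\med(x)+\frac1M\sum_{i=1}^M\psi_h\big(x_i-\med(x)\big).
$$
It is the average of the points after clipping them to $[\med(x)-h,\med(x)+h]$. It is equivariant, odd and monotone, and it has two further properties.
\begin{itemize}
\item[(W1)] If $|x_i|\le h/2$ for all $i$, then $W_h(x)$ is the arithmetic mean.
\item[(W2)] If $|x_i|\le u$ for all but at most $r<M/2$ indices, then $|W_h(x)|\le u+rh/M$.
\end{itemize}
For (W2), note that $|\med(x)|\le u$ and that each clipped point lies between $x_i$ and the median, within distance $h$ of the median.

Fix $\delta\in(0,1]$, a number $L\ge1$, and an equivariant statistic $S$ on $\ell$ points. Put
$$
r=\lceil4/\delta\rceil,\quad M=64r^2+1,\quad N_j=\ell M^j,\quad g_j=\lceil\sqrt{N_j}\rceil,\quad\tau_j=L(j+1)^{\delta/4},
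$$
and let $\ell_0=\ell$, $\ell_{j+1}=M(\ell_j+g_j)$. Define statistics $S_j$ on $\ell_j$ points, starting from $S_0=S$. To compute $S_{j+1}$, evaluate $S_j$ on $M$ successive windows of length $\ell_j$ separated by gaps $g_j$, and apply $W_h$ with $h=2\tau_j/\sqrt{N_j}$.

Given $n$, let $k\ge1$ be the largest integer with $k(\ell_k+g_k)\le n$, and let $m=\lfloor n/(\ell_k+g_k)\rfloor$. Define $T_n$ as the arithmetic mean of the values of $S_k$ on $m$ successive windows of length $\ell_k$ separated by gaps $g_k$. If there is no such $k$, put $T_n(x)=x_1$. We call $\{T_n\}$ the sequence {\it generated by} $(\delta,S,L)$. It is equivariant, and it is odd or monotone whenever $S$ is. Set
$$
\lambda(\ell)=\lim_j\frac{\ell_j}{N_j}=1+\sum_{j\ge0}\frac{g_j}{N_j},\qquad
\omega(\ell)=\sum_{j\ge0}(j+1)^{\delta/2}\alpha_X(g_j).
$$
If \eqref{M} holds with this $\delta$, then $\alpha_X(g_j)=O(j^{-1-\delta})$ uniformly in $\ell$. By dominated convergence, $\lambda(\ell)\to1$ and $\omega(\ell)\to0$ as $\ell\to\infty$.

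\begin{prop}\label{boost}
Assume \eqref{M} with $\delta\in(0,1]$. Let $w_0=\E[\ell S(X)^2\wedge L^2]$ and $q_0=\P(\sqrt\ell\,|S(X)|>L)$. There is a constant $C_0$, depending only on $\delta$, with the following property. Suppose that for some $B>0$
\begin{equation}\label{start}
w_0+C_0\big(L^2q_0+L^2\omega(\ell)+B^{r+1}L^{-2r}\big)\ \le\ B\ \le\ \frac{L^2}{4M}.
\end{equation}
Then there are constants $d_n$, a number $v\le\lambda(\ell)B$, and functions $\Sigma_n$ of $X_1,\dots,X_n$ such that
\begin{equation}\label{concl}
\P\big(\sqrt n(T_n(X)-d_n)\ne\Sigma_n\big)=O((\log n)^{-\delta}),\qquad\Sigma_n\to_{law}{\cal N}(0,v),\qquad\E\Sigma_n^2\to v .
\end{equation}
If $X$ is symmetric and $S$ is odd, then $d_n=0$.
\end{prop}

\begin{proof}
Starting from $c_0=0$, define
$$
\xi_j=\sqrt{N_j}\,S_j(X)-c_j,\qquad\zeta_j=\psi_{\tau_j}(\xi_j),\qquad c_{j+1}=\sqrt M(c_j+\E\zeta_j).
$$
Let $w_j=\E\zeta_j^2$ and $q_j=\P(|\xi_j|>\tau_j)$. A superscript $(i)$ denotes the copy computed on the $i$th window. By equivariance,
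\begin{equation}\label{rec}
\xi_{j+1}=\sqrt M\big(W_{2\tau_j}(\xi_j^{(1)},\dots,\xi_j^{(M)})-\E\zeta_j\big).
\end{equation}
In the next three displays $C$ depends only on $\delta$.

Outside an event of probability at most $Mq_j$, all $|\xi_j^{(i)}|$ are at most $\tau_j$. By (W1) we then have $\xi_{j+1}=M^{-1/2}\sum_i(\zeta_j^{(i)}-\E\zeta_j)$. On the exceptional event we use $|\zeta_{j+1}|\le\tau_{j+1}\le2\tau_j$. Bounding the covariances by \eqref{VR} gives
\begin{equation}\label{var}
w_{j+1}\le\v\zeta_j+C\tau_j^2\big(\alpha_X(g_j)+q_j\big).
\end{equation}

Suppose next that $w_j\le\tau_j^2/(4M)$, and let $u=\tau_j/(4\sqrt M)$. If at most $r$ of the $|\xi_j^{(i)}|$ exceed $u$, then \eqref{rec} and (W2) give
$$
|\xi_{j+1}|\le\sqrt M\big(u+2r\tau_j/M+\sqrt{w_j}\big)\le\tau_j\le\tau_{j+1}.
$$
We have $\P(|\xi_j|>u)\le w_j/u^2$. Applying \eqref{VR} to each set of $r+1$ windows, we obtain
\begin{equation}\label{tail}
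q_{j+1}\le C(w_j/\tau_j^2)^{r+1}+C\alpha_X(g_j).
\end{equation}

Now assume that $w_0,\dots,w_j\le B$. Then \eqref{tail} holds at all these levels. Insert it in \eqref{var} and sum. Since $\sum_i\tau_i^{-2r}\le L^{-2r}\sum_i(i+1)^{-2}$, the result is that $w_{j+1}$ is at most the left side of \eqref{start}, for a suitable $C_0(\delta)$. By induction $w_j\le B$ for all $j$, and then $q_j=O(j^{-1-\delta})$ by \eqref{tail}. The error terms in \eqref{var} are therefore summable. As $\v\zeta_j\le w_j$, both $w_j$ and $\v\zeta_j$ converge to the same limit $w\le B$.

At the top level we have $m\asymp k\asymp\log n$ and $n/(mN_k)\to\lambda(\ell)$. Put
$$
d_n=\frac{c_k+\E\zeta_k}{\sqrt{N_k}},\qquad\Sigma_n=\Big(\frac n{mN_k}\Big)^{1/2}\frac1{\sqrt m}\sum_{i=1}^m(\zeta_k^{(i)}-\E\zeta_k).
$$
The probability in \eqref{concl} is at most $mq_k=O(k^{-\delta})$. Since $m\tau_k^2\alpha_X(g_k)\to0$, inequality \eqref{VR} gives $\E\Sigma_n^2\to v:=\lambda(\ell)w$. It also shows that replacing the summands by independent copies changes the characteristic function of $\Sigma_n$ by $o(1)$. Lindeberg's theorem applies to the copies because $\tau_k=o(\sqrt m)$. In the symmetric case $c_j=\E\zeta_j=0$ by induction.
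\end{proof}

\begin{cor}\label{mono}
Under \eqref{M} there are monotone equivariant statistics $T_n$ such that $\sqrt n\,T_n(X)$ has a centered, possibly degenerate, normal limit.
\end{cor}

\begin{proof}
We may take $\delta\le1$. Choose $\kappa\in(0,1/(4M)]$ with $C_0\kappa^r\le1/4$, and then $\ell$ with $C_0\omega(\ell)\le\kappa/4$. Let $S(x_1,\dots,x_\ell)=x_1$. As $L\to\infty$ we have $w_0+C_0L^2q_0=o(L^2)$, so \eqref{start} holds with $B=\kappa L^2$ for large $L$. Subtract $d_n$ from the generated sequence.
\end{proof}

\subsection{The optimal variance and local asymptotic normality}

Define
\begin{equation}\label{V}
V=V(X)=\sup_{L>0}\ \liminf_{n\to\infty}\ \inf_S\ \E\big[nS(X)^2\wedge L^2\big],
\end{equation}
where $S$ runs over the equivariant statistics on $n$ points. For equivariant $S_n$, and along any subsequence, the definition gives
\begin{equation}\label{low}
\sqrt n\,S_n(X)\to_{law}U\quad\Longrightarrow\quad\E U^2\ge V.
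\end{equation}
In particular $V<\infty$ under \eqref{M}, by Corollary \ref{mono}. The next lemma turns good behaviour at one large sample size into good behaviour at all large sample sizes.

\begin{lem}\label{base}
Assume \eqref{M} with $\delta\in(0,1]$. Let $\cal S$ be a class of equivariant statistics. Suppose that for all $\eps,\Lambda>0$ there are arbitrarily large $\ell$, and $S\in\cal S$ on $\ell$ points, with $\E[\ell S(X)^2\wedge\Lambda^4]\le V+\eps$. Then for every $\eps>0$ there are $S\in\cal S$ and an integer $L$ such that the sequence generated by $(\delta,S,L)$ satisfies \eqref{concl} with $v\le V+3\eps$.
\end{lem}

\begin{proof}
Let $\Lambda\ge2$ be an integer, take $S$ as in the hypothesis, and put $\xi=\sqrt\ell\,S(X)$. Then
$$
2\int_\Lambda^{\Lambda^2}t^2\,\P(|\xi|>t)\,\frac{\d t}t\le V+\eps .
$$
So $t^2\P(|\xi|>t)\le(V+\eps)/(2\log\Lambda)$ for some $t\in[\Lambda,\Lambda^2]$. With $L=\lceil t\rceil$ we get $w_0\le V+\eps$ and $L^2q_0\le2(V+\eps)/\log\Lambda$. Let $B=V+2\eps$. Take first $\Lambda$ large, and then $\ell$ so large that $\Lambda^4\omega(\ell)$ and $\lambda(\ell)-1$ are small. Then \eqref{start} holds and $\lambda(\ell)B\le V+3\eps$.
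\end{proof}

Let $P_{n,\theta}$ denote the law of $(Y_1,\dots,Y_n)$ in \eqref{model}.

\begin{theo}\label{thm1}
Let $X$ be a stationary sequence satisfying \eqref{M}.
\begin{itemize}
\item[(i)] We have $V<\infty$, and there are equivariant statistics $T_n$ such that
\begin{equation}\label{eff}
U_n:=\sqrt n\,(T_n(Y)-\theta)\to_{law}{\cal N}(0,V).
\end{equation}
\item[(ii)] Let $T_n$ be any equivariant sequence satisfying \eqref{eff}, and let $R_n=(Y_k-T_n(Y))_{k\le n}$ be the residuals. The conditional law of $U_n$ given $R_n$ converges weakly, in probability, to ${\cal N}(0,V)$. For arbitrary estimators $\tilde\theta_n$ and every $x>0$,
\begin{equation}\label{minimax}
\liminf_{n\to\infty}\ \sup_\theta\ \P_\theta\big(\sqrt n\,|\tilde\theta_n-\theta|>x\big)\ge\P\big(|{\cal N}(0,V)|>x\big).
\end{equation}
\item[(iii)] Suppose in addition that
\begin{equation}\label{Lip}
\|P_{n,t}-P_{n,0}\|\le C\sqrt n\,|t|\qquad(n\ge1,\ t\in\R).
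\end{equation}
Then $V>0$ and, for every $h\in\R$,
\begin{equation}\label{LAN}
\log\frac{\d P_{n,\theta+h/\sqrt n}}{\d P_{n,\theta}}=\frac{hU_n}V-\frac{h^2}{2V}+o_{P_{n,\theta}}(1).
\end{equation}
\end{itemize}
\end{theo}

\begin{proof}
We may take $\theta=0$ and $\delta\le1$.

(i) By \eqref{V}, Lemma \ref{base} applies to the class of all equivariant statistics. After subtracting $d_n$ we obtain, for each $\eps>0$, an equivariant sequence with limit ${\cal N}(0,v)$, where $v\le V+3\eps$. By \eqref{low}, $v\ge V$. A diagonal argument gives \eqref{eff}.

(ii) Let $F_n$ be any complex function of $R_n$ with $|F_n|\le1$. Let $U_n'$ be the copy of $U_n$ computed on a second window of length $n$, separated from the first by a gap $\lceil\sqrt n\rceil$. Pass to a subsequence along which $(U_n,F_n,U_n')$ converges in law to $(U,F,U')$. By \eqref{VR}, $U'$ is independent of $(U,F)$. Both $U$ and $U'$ are ${\cal N}(0,V)$.

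For a real bounded continuous function $\chi$ and $t\in\R$, the quantity
$$
n^{-1/2}\Big(\tfrac12(U_n+U_n')+t\chi(U_n-U_n',F_n)\Big)
$$
is the value of an equivariant statistic on $2n+\lceil\sqrt n\rceil$ points, because the arguments of $\chi$ are shift invariant. Hence \eqref{low} gives
$$
2\,\E\Big(\tfrac12(U+U')+t\chi(U-U',F)\Big)^2\ge V .
$$
Equality holds at $t=0$. Therefore $\E[(U+U')\chi(U-U',F)]=0$, and this extends to complex $\chi$.

Take $\chi(y,f)=f\e^{\i uy}$, and let $\phi(u)=\E F\e^{\i uU}$. By independence, the last identity becomes
$$
-\i\,\e^{-Vu^2/2}\big(\phi'(u)+Vu\,\phi(u)\big)=0 .
$$
Thus $\phi(u)=\phi(0)\e^{-Vu^2/2}$. Since the subsequence was arbitrary, $\E[F_n(\e^{\i uU_n}-\e^{-Vu^2/2})]\to0$. For fixed $u$, choose $F_n$ to be the conjugate phase of $\E[\e^{\i uU_n}|R_n]-\e^{-Vu^2/2}$. This yields
$$
\E\big|\E[\e^{\i uU_n}|R_n]-\e^{-Vu^2/2}\big|\to0\qquad(u\in\R),
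$$
which is the convergence of the conditional laws.

The sample is equivalent to the pair $(\theta+T_n(X),R_n)$. If $V>0$, the conditional distribution functions converge uniformly in probability, and Lemma \ref{bayes} gives \eqref{minimax}. If $V=0$, then \eqref{minimax} is trivial.

(iii) Let $Q_{n,h}$ be the law of $(U_n+h,R_n)$. It is the image of $P_{n,h/\sqrt n}$ under a one-to-one map. Let $Q^s_{n,h}$ be obtained from $Q_{n,h}$ by adding an independent ${\cal N}(0,s^2)$ variable to the first coordinate. By \eqref{Lip},
$$
\|Q^s_{n,0}-Q_{n,0}\|\le Cs,\qquad\|Q^s_{n,h}-Q^s_{n,0}\|\le C|h| .
$$
By (ii) and Scheff\'e's lemma, $\|Q^s_{n,h}-{\cal N}(h,V+s^2)\otimes{\cal L}(R_n)\|\to0$ for each $s>0$. Consequently $\|{\cal N}(h,V+s^2)-{\cal N}(0,V+s^2)\|\le C|h|$ for all $s>0$ and $h$, which forces $V>0$. Letting $s\to0$ and translating the first coordinate, we get
$$
\sup_h\big\|Q_{n,h}-{\cal N}(h,V)\otimes{\cal L}(R_n)\big\|\to0 .
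$$
If two pairs of laws approach each other in total variation and one log-likelihood ratio is tight, then the two log-likelihood ratios differ by $o_P(1)$. This proves \eqref{LAN}.
\end{proof}

\begin{Rem}\label{fisher}
Let $\epsilon=\{\epsilon_k\}$ be i.i.d.\ with an absolutely continuous density of finite Fisher information $J$. The squared Hellinger distance is subadditive over products, and is at most $Jt^2/4$ for a shift $t$ of one coordinate. Therefore
\begin{equation}\label{hell}
\|{\cal L}(\epsilon+z)-{\cal L}(\epsilon)\|^2\le J\sum_kz_k^2
\end{equation}
for every deterministic sequence $z$. So \eqref{Lip} holds whenever $X$ is the sum of such a noise and an independent sequence. For $X=\epsilon$, comparison of \eqref{LAN} with the classical expansion gives $V=1/J$.
\end{Rem}

\subsection{Adaptive estimation}

Let ${\cal S}_0$ be the countable class of statistics $x_1+P(x_2-x_1,\dots,x_\ell-x_1)$, where $\ell\ge2$ and $P$ is an odd polynomial with rational coefficients. Enumerate as $\{T^i_N\}_{N\ge1}$, $i=1,2,\dots$, all sequences generated by triples $(\delta,S,L)$ with $S\in{\cal S}_0$ and with $1/\delta$ and $L$ positive integers. All these statistics are odd and equivariant.

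For large $n$ put
$$
p=\lfloor\log\log n\rfloor,\quad\tau=p^2,\quad m'=p^6,\quad m=2p^7+1,\quad N=\Big\lfloor\frac n{m+m'}\Big\rfloor-\lceil\sqrt n\rceil .
$$
Take $m'+m$ successive windows of length $N$, separated by gaps $\lceil\sqrt n\rceil$. Let $\hat V^i$ be the sample variance, with divisor $m'$, of the values of $\sqrt N\,T_N^i(Y)$ on the first $m'$ windows. Let $\hat\theta^i$ be the result of applying $W_{\tau/\sqrt N}$ to the values of $T^i_N(Y)$ on the last $m$ windows. Let $I$ be the first minimizer of $\hat V^i$ over $i\le p$, and define
$$
\hat\theta_n=\hat\theta^{I},\qquad\hat V_n=\hat V^{I}.
$$
The estimator $\hat\theta_n$ is equivariant. It uses neither the law of $X$ nor the exponent in \eqref{M}.

\begin{theo}\label{thm2}
For every symmetric stationary sequence $X$ satisfying \eqref{M}, and every $\theta$,
$$
\sqrt n(\hat\theta_n-\theta)\to_{law}{\cal N}(0,V(X))\qquad\text{and}\qquad\hat V_n\to_\P V(X).
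$$
In particular $\hat\theta_n$ attains the bound \eqref{minimax}, which is valid for estimators that know the law of $X$. If $V(X)>0$, then $(n/\hat V_n)^{1/2}(\hat\theta_n-\theta)\to_{law}{\cal N}(0,1)$.
\end{theo}

\begin{proof}
Take $\theta=0$. Note that $mN/n\to1$. Also, any fixed power of $p$ multiplied by $\alpha_X(\lceil\sqrt n\rceil)$, or by $(\log N)^{-\delta}$, tends to zero. Let $\xi^i_j$ be the value of $\sqrt N\,T^i_N(X)$ on the $j$th window. Its law is symmetric. Put $w^i=\E\psi_\tau(\xi_1^i)^2$. By \eqref{V},
\begin{equation}\label{a1}
\liminf_n\ \min_{i\le p}w^i\ge V .
\end{equation}

\emph{Step 1: some candidates are nearly optimal.} Let $T_\ell$ be as in Theorem \ref{thm1}(i). The statistic $\bar T_\ell(x)=(T_\ell(x)-T_\ell(-x))/2$ is odd and equivariant. By symmetry, $\sqrt\ell\,\bar T_\ell(X)$ is the average of two sequences which both converge to ${\cal N}(0,V)$. So it is tight and its limit laws have second moment at most $V$. Hence $\limsup_\ell\E[\ell\bar T_\ell(X)^2\wedge\Lambda^4]\le V$ for every $\Lambda$.

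For fixed $\ell$, $\bar T_\ell(x)-x_1$ is an odd Borel function of the differences $x_k-x_1$. By the theorems of Lusin and Weierstrass, it can be approximated in probability, under the law of $X$, by rational polynomials. By symmetry their odd parts approximate it too. Thus Lemma \ref{base} applies to ${\cal S}_0$. For each $\eps>0$ there is a fixed index $i$ such that $\{T^i_N\}$ satisfies \eqref{concl} with $d_N=0$ and $v\le V+\eps$.

With probability tending to one, all the $\xi^i_j$, $j\le m'$, coincide with the corresponding copies of $\Sigma_N$. By \eqref{concl} the variables $\Sigma_N^2$ are uniformly integrable. Truncation and \eqref{VR} then show that the average of their $m'$ copies tends to $v$ in probability. Since $\eps$ is arbitrary,
\begin{equation}\label{a2}
\hat V_n\le V+o_\P(1).
\end{equation}

\emph{Step 2: bad candidates are not selected.} Let $\bar w^i$ and $\bar z^i$ be the averages of $\psi_\tau(\xi^i_j)^2$ and $\psi_\tau(\xi^i_j)$ over $j\le m'$. Using $\E\psi_\tau(\xi^i_1)^4\le\tau^2w^i$, symmetry and \eqref{VR}, we get
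$$
\sum_{i\le p}\E\Big[\frac{(\bar w^i-w^i)^2}{(1+w^i)^2}+(\bar z^i)^2\Big]\le Cp\Big(\frac{\tau^2}{m'}+\tau^4\alpha_X(\lceil\sqrt n\rceil)\Big)\to0 .
$$
A $1$-Lipschitz map does not increase the sample variance. Therefore
$$
\hat V^i\ge\bar w^i-(\bar z^i)^2\ge w^i-(1+w^i)\,o_\P(1)
$$
uniformly in $i\le p$. Together with \eqref{a1} and \eqref{a2}, this gives $w^I\to_\P V$ and $\hat V_n\to_\P V$.

\emph{Step 3: the limit law.} Let $i=i_n$ be deterministic indices with $w^i\to V$, and let $\xi_1,\dots,\xi_m$ denote the variables $\xi^i_j$ of the last $m$ windows. At least half of them are as large in modulus as their median $\mu$. Hence $\P(|\mu|>x)\le2w^i/x^2$ for $x<\tau$, and $\mu=O_\P(1)$. On the event $|\mu|\le\tau/2$,
$$
\Big|W_\tau(\xi_1,\dots,\xi_m)-\frac1m\sum_j\psi_\tau(\xi_j)\Big|\le\frac{|\mu|}m\,\#\{j:|\xi_j|>\tau/2\}=O_\P(\tau^{-2})=o_\P(m^{-1/2}).
$$
The variables $\psi_\tau(\xi_j)$ are centered and $\tau=o(\sqrt m)$. So \eqref{VR} and Lindeberg's theorem give $\sqrt n\,\hat\theta^{i}\to_{law}{\cal N}(0,V)$.

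Choose $\eps_n\to0$ with $\P(|w^I-V|>\eps_n)\to0$. As the sequence $i_n$ was arbitrary, the convergence just proved is uniform over the indices with $|w^i-V|\le\eps_n$. Finally $I$ depends only on the first $m'$ windows, so by \eqref{VR}
$$
\E\e^{\i u\sqrt n\hat\theta_n}=\sum_{i\le p}\P(I=i)\,\E\e^{\i u\sqrt n\hat\theta^i}+O\big(p\,\alpha_X(\lceil\sqrt n\rceil)\big)\to\e^{-Vu^2/2}.\qedhere
$$
\end{proof}

\begin{Rem}
As in Stone's theorem, the convergence is for each fixed law. The construction shows what is attainable asymptotically, and its constants are far too large for practical use.
\end{Rem}

\begin{Ex}[Jump seeds]
The stable limit theorem of \cite{DJLS} concerns nondecreasing integer-valued seeds with $\P(\gamma(u)\ne0)=O(u)$, and trawls $0\le a_j\le Cj^{-\alpha}$. The seeds $\gamma_s$, $s\le0$, determine $\{X_k,k\le0\}$ in \eqref{trawl0}. They contribute nothing to $\{X_k,k\ge n\}$ outside an event of probability at most $\sum_{j\ge n}\P(\gamma(Cj^{-\alpha})\ne0)=O(n^{1-\alpha})$. Hence $\alpha_X(n)=O(n^{1-\alpha})$, and Theorem \ref{thm1} applies to all these processes.

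Now take the difference of two independent copies and add an independent Gaussian white noise. The sample mean of this symmetric sequence has a stable limit at rate $n^{1-1/\alpha}$ by \cite{DJLS}. The estimator $\hat\theta_n$ is efficient, with a non-degenerate normal limit at rate $\sqrt n$.
\end{Ex}

\section{Trawl processes with a L\'evy seed}\label{sec3}

Let $\gamma$ be a non-deterministic L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. Assume that
$$
a_0>a_1\ge a_2\ge\cdots,\qquad a_j\asymp(j+1)^{-\alpha},\qquad1<\alpha<2 .
$$
We allow for an independent i.i.d.\ observation noise $\{\eta_k\}$, which may be zero, and consider
\begin{equation}\label{trawl}
X_k=\eta_k+\sum_{j=0}^\infty\gamma_{k-j}(a_j).
\end{equation}
No moments are assumed. The process is symmetric if $\eta_0$ and $\gamma$ are. Define
$$
K(u)=\sigma^2u^2+\int(1\wedge u^2y^2)\,\nu(\d y),\qquad b=\limsup_{u\to\infty}\frac{\log K(u)}{\log u}\in[0,2].
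$$
The function $K$ is continuous and nondecreasing, and $K(u)/u^2$ is nonincreasing. The number $b$ is the Blumenthal--Getoor index of $\gamma$, with $b=2$ when $\sigma>0$. We call the seed {\it regular} if
\begin{equation}\label{reg}
b>0\qquad\text{and}\qquad K(u)\asymp u^b\quad(u\ge1).
\end{equation}
We distinguish two cases.
\begin{description}
\item[Case 1:] $b<2(\alpha-1)$, for example a Poisson or gamma seed.
\item[Case 2:] $b>2(\alpha-1)$, for example any seed with a Brownian component.
\end{description}

For an integer interval $e=\{s,\dots,t\}$ put $\Gamma_e=\gamma_s(a_{t-s})-\gamma_s(a_{t-s+1})$. Call $\pi_{t-s}=a_{t-s}-a_{t-s+1}$ the {\it mass} of $e$. The $\Gamma_e$ are independent. Their sum over any family of intervals of total mass $u<\infty$ converges and has the law of $\gamma(u)$. Moreover,
\begin{equation}\label{dec}
X_k=\eta_k+\sum_{e\ni k}\Gamma_e .
\end{equation}
The intervals which contain $k+1$ given consecutive integers have total mass $A_k=\sum_{j\ge k}a_j\asymp(k+1)^{1-\alpha}$.

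\begin{lem}\label{spread}
If $Z$ has the law of $\gamma(t)$, then for all $x>0$ and $z\in\R$,
$$
\E\big[1\wedge(Z-z)^2/x^2\big]\ge\tfrac12\big(1-\e^{-tK(1/x)/7}\big).
$$
\end{lem}

\begin{proof}
For $0\le u\le1/x$ we have $1-|\E\e^{\i uZ}|\le\E[1-\cos u(Z-z)]\le2\E[1\wedge(Z-z)^2/x^2]$. Since $1-y^{-1}\sin y\ge(1\wedge y^2)/7$, the average of $-\log|\E\e^{\i uZ}|$ over $u\in[0,1/x]$ is at least $tK(1/x)/7$.
\end{proof}

An interval which covers both a past and a future window shifts them by the same amount. The next lemma shows that an accurate estimator detects this common shift.

\begin{lem}\label{detect}
Suppose that a monotone equivariant statistic $S$ on $n$ points satisfies $\P(|S(X)-z|\le x)\ge1/2$ for some $z\in\R$ and $x>0$. Then
$$
\alpha_X(n)\ge c\min\big\{1,\ n^{1-\alpha}K(1/x)\big\},
$$
where $c>0$ depends only on the trawl.
\end{lem}

\begin{proof}
Let $S^-$ and $S^+$ be the values of $S$ on $\{-n+1,\dots,0\}$ and $\{n,\dots,2n-1\}$. Let $Z$ be the sum of $\Gamma_e$ over the intervals containing both windows. It has the law of $\gamma(A_{3n-2})$. By equivariance $S^\pm=U^\pm+Z$, with $(U^-,U^+)$ independent of $Z$.

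The variables $U^-$ and $U^+$ have the same law, because $S^-$ and $S^+$ do and the characteristic function of $Z$ has no zeros. They are also nondecreasing functions of finitely many independent variables, as one sees by grouping the intervals according to their intersection with the windows. Hence they are associated: bounded nondecreasing functions of them are nonnegatively correlated \cite{EPW}.

By independence, there are $u_0,z_0$ such that $\P(|U^+-u_0|\le x)\ge1/2$ and $\P(|Z-z_0|\le x)\ge1/2$. Put $f(y)=\psi_1((y-u_0-z_0)/(3x))$ and $\phi(y)=\E f(U^++y)$. The function $\phi$ is nondecreasing, with slope at least $1/(6x)$ on $[z_0-2x,z_0+2x]$. Condition on $Z$ and use association. With $Z'$ an independent copy of $Z$, we obtain
$$
\cov(f(S^-),f(S^+))\ge\v\phi(Z)=\tfrac12\E(\phi(Z)-\phi(Z'))^2\ge\frac1{144}\inf_y\E\big[1\wedge(Z-y)^2/x^2\big].
$$
The last step restricts the expectation to $|Z'-z_0|\le x$. Now apply Lemma \ref{spread} and \eqref{VR}.
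\end{proof}

\subsection{Mixing scenario (Case 1)}

Let $\beta_X(n)$ be the coefficient of absolute regularity. It is half the total variation norm of the difference between the joint law of $\{X_k,k\le0\}$ and $\{X_k,k\ge n\}$ and the product of their laws. We use the smoothness condition
\begin{equation}\label{F}
\eta_0+\gamma(\pi_0)\ \text{ has an absolutely continuous density with finite Fisher information.}
\end{equation}

\begin{lem}
Condition \eqref{F} holds for every regular seed, even if $\eta_0=0$.
\end{lem}

\begin{proof}
Choose $\kappa$ with $K(\kappa u)\ge2K(u)$ for $u\ge1$. Let $H(u)=u^2\big(\sigma^2+\int_{|y|\le1/u}y^2\nu(\d y)\big)$. Since $K(\kappa u)\le\kappa^2H(u)+K(u)$, we have $H(u)\ge cu^b$.

Remove from $\gamma(\pi_0)$ the jumps of modulus greater than one. The characteristic function of what remains is $O(\e^{-c|u|^b})$, and its exponent is smooth with polynomially bounded derivatives. So the density $f$ is a Schwartz function. By Taylor's formula and $f\ge0$,
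$$
f'(x)^2\le Cf(x)\sup_{|y-x|\le1}\big(f(y)+|f''(y)|\big),
$$
and hence $f$ has finite Fisher information. Adding independent variables does not increase the information.
\end{proof}

\begin{theo}\label{thm3}
Let $b<2(\alpha-1)$. Assume that \eqref{F} holds or that $\gamma$ is a compound Poisson process. Then
\begin{equation}\label{mixrate}
c\,n^{1-\alpha}K(\sqrt n)\le\alpha_X(n)\le\beta_X(n)\le C\sum_{j\ge n}a_jK(\sqrt j).
\end{equation}
In particular, $\alpha_X(n)\asymp\beta_X(n)\asymp n^{1-\alpha+b/2}$ for regular and for compound Poisson seeds. Theorem \ref{thm1} applies to $X$, and so does Theorem \ref{thm2} if $X$ is symmetric. Under \eqref{F} the model is locally asymptotically normal, with $0<V<\infty$.
\end{theo}

\begin{proof}
Let $\kappa_n$ denote the sum in \eqref{mixrate}. It decays polynomially because $b<2(\alpha-1)$. Fix $n\ge1$. Let $Z_k$ be the part of \eqref{dec} coming from the intervals that contain $\{0,\dots,n\}$, and put $Z^-=(Z_k)_{k\le0}$, $Z^+=(Z_k)_{k\ge n}$. The three objects
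$$
(X_k-Z_k)_{k\le0},\qquad(X_k-Z_k)_{k\ge n},\qquad(Z^-,Z^+)
$$
are independent. Write $P^-_z$ and $P^+_z$ for the laws of the first two after a deterministic shift $z$. We claim that there are deterministic sequences $z^\pm$ for which the random signed measures $D^\pm=P^\pm_{Z^\pm}-P^\pm_{z^\pm}$ satisfy
\begin{equation}\label{D}
\E\|D^\pm\|^2\le C\kappa_n .
\end{equation}
For a compound Poisson seed this is clear, since $\P(Z^\pm\ne0)\le\nu(\R)A_n\le C\kappa_n$.

Assume \eqref{F}. For $k\ge n$ we have $Z_k=\sum_{t\ge k}\Delta_t$, where $\Delta_t$ collects the intervals with $\min e\le0$ and $\max e=t$. The $\Delta_t$ are independent, and $\Delta_t$ has the law of $\gamma(a_t)$. Write $\Delta_t=d_t+\Delta_t'+\Delta_t''$. Here $\Delta_t''$ is the sum of the jumps of modulus greater than $t^{-1/2}$, $\Delta'_t$ is centered, and $d_t$ is a constant. Then
$$
\P(\Delta_t''\ne0)+t\,\E(\Delta_t')^2\le a_tK(\sqrt t).
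$$
The series $\sum\Delta_t$, $\sum\Delta_t'$ and $\sum\Delta_t''$ converge, hence so does $\sum d_t$. With $z_k^+=\sum_{t\ge k}d_t$ we get
$$
\E\Big[1\wedge\sum_{k\ge n}(Z_k-z_k^+)^2\Big]\le\sum_{t\ge n}\Big(\P(\Delta_t''\ne0)+(t-n+1)\E(\Delta_t')^2\Big)\le\kappa_n .
$$
The sequence $(X_k-Z_k)_{k\ge n}$ contains the i.i.d.\ summands $\eta_k+\Gamma_{\{k\}}$, which are independent of the remaining terms. So \eqref{hell} gives \eqref{D} for $D^+$. The bound for $D^-$ follows by the reflection $k\mapsto n-k$.

The joint law of past and future, minus the product of their laws, equals
$$
\E[P^-_{Z^-}\otimes P^+_{Z^+}]-\E P^-_{Z^-}\otimes\E P^+_{Z^+}=\E[D^-\otimes D^+]-\E D^-\otimes\E D^+ .
$$
By the Cauchy--Schwarz inequality and \eqref{D}, its norm is at most $C\kappa_n$. This proves the upper bound in \eqref{mixrate}, and with it \eqref{M}.

Corollary \ref{mono} now allows us to apply Lemma \ref{detect} with $x=C/\sqrt n$, $C\ge1$. Since $K(\sqrt n/C)\ge K(\sqrt n)/C^2$ and $n^{1-\alpha}K(\sqrt n)$ is bounded, the lower bound follows. Finally, \eqref{F} implies \eqref{Lip} by Remark \ref{fisher}.
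\end{proof}

\begin{Rem}
The rate $\sqrt n$ is attainable throughout Case 1. If \eqref{F} fails, the statistician can enforce it by adding an independent Gaussian white noise to the data.
\end{Rem}

\subsection{Non-mixing scenario (Case 2)}

We now use an iterated median of means. Fix an integer $M\ge24$, and let $\ell_k=(6M)^k$ and $G_0(x)=x_1$. To compute $G_{k+1}$ on $\ell_{k+1}$ points, evaluate $G_k$ on the $3M$ windows of length $\ell_k$ starting at $1+2i\ell_k$, $0\le i<3M$. Split the values into three consecutive groups of size $M$ and take the median of the three group means.

Each $G_k$ is odd, monotone and equivariant. The last two properties imply
\begin{equation}\label{sup}
|G_k(x)-G_k(y)|\le\max_t|x_t-y_t| .
\end{equation}
For a sample of size $n$, let $G^{(n)}=G_k$ with the largest $k$ such that $\ell_k\le n$.

\begin{theo}\label{thm4}
Let $b>2(\alpha-1)$.
\begin{itemize}
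\item[(i)] The process \eqref{trawl} is not strongly mixing: $\inf_n\alpha_X(n)>0$.
\item[(ii)] If the seed is regular, the minimax error is of order $\epsilon_n=n^{-(\alpha-1)/b}$. More precisely, there is $c>0$ such that every estimator satisfies
\begin{equation}\label{lb}
\sup_\theta\P_\theta(|\tilde\theta_n-\theta|>c\,\epsilon_n)\ge c .
\end{equation}
For every sufficiently large $M$ there are constants $C$ and $d_n$, independent of $\theta$, such that
\begin{equation}\label{ub}
\P_\theta\big(|G^{(n)}(Y)-d_n-\theta|>C\epsilon_n\big)\le2M^{-3}\qquad(n\ge1).
\end{equation}
If $\eta_0$ and $\gamma$ are symmetric, then $d_n=0$.
\end{itemize}
\end{theo}

\begin{proof}
Let $X^{(k)}$ be obtained from \eqref{dec} by keeping the noise and only those intervals that have at most $\ell_k$ elements. The constants below may depend on $M$.

\emph{Step 1: the long intervals.} Let $\Xi$ be either $X^{(k+1)}-X^{(k)}$ or $X-X^{(k)}$. The intervals of $\Xi$ that meet $\{1,\dots,\ell_{k+1}\}$ have total mass
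$$
u\le\sum_{j\ge\ell_k}(\ell_{k+1}+j)\pi_j\le C\ell_k^{1-\alpha}.
$$
Fix $x>0$. With probability at least $1-u\,\nu(|y|>x)$, none of their variables $\Gamma_e$ has a jump of modulus greater than $x$. Remove such jumps, center, and call the resulting variables $\Gamma_e'$. On that event, for $1\le t\le\ell_{k+1}$,
$$
\Xi_t=d+\sum_{\min e\le t}\Gamma_e'-\sum_{\max e<t}\Gamma_e' ,
$$
where the sums run over the intervals just described. The constant $d$ does not depend on $t$, by stationarity, and is zero for a symmetric seed. Both sums are martingales in $t$, with variance at most $u\big(\sigma^2+\int_{|y|\le x}y^2\nu(\d y)\big)$. Kolmogorov's inequality gives
\begin{equation}\label{layer}
\P\Big(\max_{1\le t\le\ell_{k+1}}|\Xi_t-d|>x\Big)\le8uK(1/x)\le C_1\ell_k^{1-\alpha}K(1/x).
\end{equation}
Put $q=M^{-3}$. Since $K$ is continuous and unbounded and $K(0)=0$, we can choose $x_k>0$ with
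\begin{equation}\label{xk}
C_1\ell_k^{1-\alpha}K(1/x_k)=q/2 .
\end{equation}

\emph{Step 2: the recursion.} Let $\varrho=(2M^{-1}\log(2M^2))^{1/2}$. Choose $s_0>0$ with $\P(|X^{(0)}_1|>s_0)\le q$, and put $s_{k+1}=\varrho s_k+x_k$. We show by induction that there are constants $c_k$ with
\begin{equation}\label{ind}
\P\big(|G_k(X^{(k)})-c_k|>s_k\big)\le q .
\end{equation}
This holds for $k=0$ with $c_0=0$. No interval of $X^{(k)}$ meets two of the $3M$ windows, so the values of $G_k(X^{(k)})$ on them are i.i.d.

Within one group, all values lie in $[c_k-s_k,c_k+s_k]$ except with probability $Mq=M^{-2}$. By Hoeffding's inequality, the mean of the values clipped to this interval is within $\varrho s_k$ of its expectation $c_k'$, except with probability $2\e^{-M\varrho^2/2}=M^{-2}$. The median of the three group means can be farther than $\varrho s_k$ from $c_k'$ only if two groups fail. Therefore
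$$
\P\big(|G_{k+1}(X^{(k)})-c_k'|>\varrho s_k\big)\le3(2M^{-2})^2\le q/2 .
$$
Now \eqref{sup}, \eqref{layer} and \eqref{xk} give \eqref{ind} for $k+1$, with $c_{k+1}=c_k'+d$. Applying the same three relations to $\Xi=X-X^{(k)}$, we find constants $c_k''$ with
\begin{equation}\label{full}
\P\big(|G_k(X)-c_k''|>s_k+x_k\big)\le2q .
\end{equation}
All the centerings vanish in the symmetric case.

Given $h\in(0,1/2)$, we have $\varrho\le\frac12(6M)^{-h}$ for all large $M$. The recursion for $s_k$ then gives
\begin{equation}\label{sk}
s_k\ell_k^h\le s_0+2(6M)^h\max_{j<k}x_j\ell_j^h .
\end{equation}

\emph{Step 3: proof of (i).} Choose $h$ with $(\alpha-1)/b<h<1/2$. The sequence $x_k\ell_k^h$ is unbounded. Otherwise \eqref{xk} and the monotonicity of $K$ would give $K(u)=O(u^{(\alpha-1)/h})$, contrary to the definition of $b$.

So for infinitely many $k$ the term $x_k\ell_k^h$ exceeds all earlier terms. For those $k$, \eqref{sk} gives $s_k+x_k\le Cx_k$ with a fixed $C\ge1$. By \eqref{full}, Lemma \ref{detect} applies with $n=\ell_k$ and $x=Cx_k$. Since $K(1/x)\ge K(1/x_k)/C^2$, relation \eqref{xk} yields $\alpha_X(\ell_k)\ge c>0$. This proves (i), because $\alpha_X$ is nonincreasing.

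\emph{Step 4: proof of (ii).} Take $h=(\alpha-1)/b$. By \eqref{reg} and \eqref{xk}, $x_k\asymp\ell_k^{-h}$. So \eqref{full} and \eqref{sk} give \eqref{ub}.

For the lower bound, let $Z$ be the sum of $\Gamma_e$ over the intervals that contain the whole sample, and let $R=(X_k-Z)_{k\le n}$. The sample is a function of $(\theta+Z,R)$. The variable $Z$ is independent of $R$ and has the law of $\gamma(A_{n-1})$, and $A_{n-1}K(1/\epsilon_n)\asymp1$. By Lemma \ref{spread} there is $c>0$ with $\inf_z\P(|Z-z|>c\,\epsilon_n)\ge c$ for all $n$. Lemma \ref{bayes} now gives \eqref{lb}.
\end{proof}

\begin{Rem}
For a regular seed with $b=2(\alpha-1)$, the same proof gives the lower bound $n^{-1/2}$ and the upper bound $n^{-h}$ for every $h<1/2$. At this boundary we do not determine the exact rate, or whether the process is mixing.
\end{Rem}

\begin{Rem}
For no seed is the error of the sample mean of smaller order than $n^{-(\alpha-1)/\alpha}$. Indeed, $\sum_{k\le n}X_k$ is the sum of the noise terms and the independent variables $|e\cap\{1,\dots,n\}|\,\Gamma_e$. The intervals with coefficient at least $n^{1/\alpha}$ have total mass bounded away from zero, so the argument of Lemma \ref{spread} applies with $x=n^{1/\alpha}$. Hence, for regular seeds, the sample mean is not rate optimal whenever $b<\alpha$.

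Some information such as symmetry, or knowledge of the law of $X$, is needed for the improvement. Take a Poisson seed, let $N=\lceil n^{1/\alpha}\rceil$, and increase $\pi_N$ by $\eps N^{-\alpha}$. This preserves $a_j\asymp(j+1)^{-\alpha}$ uniformly in $n$ and changes the law of the sample by $O(\eps)$ in total variation. It changes $\E X_0$ by an amount of order $\eps n^{-(\alpha-1)/\alpha}$.
\end{Rem}

\begin{Ex}[Normal inverse Gaussian seed]
This seed is regular with $b=1$. Its trawl process has non-summable covariances for every $\alpha\in(1,2)$. For $\alpha>3/2$ it is absolutely regular with $\beta_X(n)\asymp n^{3/2-\alpha}$, and the optimal error is of order $n^{-1/2}$. For $\alpha<3/2$ it is not strongly mixing, and the optimal error is of order $n^{1-\alpha}$.
\end{Ex}

\subsection{Sharpness of the mixing condition}

A Gaussian trawl process with the boundary exponent $\alpha=2$ shows that $\delta>0$ is needed in \eqref{M}.

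\begin{prop}\label{sharp}
Let $\gamma$ be a standard Brownian motion, $a_j=(j+1)^{-2}$ and $\eta_k=0$. Then $X$ is symmetric and $\alpha_X(n)=O(1/\log n)$. However,
$$
\|P_{n,t}-P_{n,0}\|\le C|t|\sqrt{n/\log n}\qquad(n\ge2).
$$
In particular, no estimator is $\sqrt n$-consistent uniformly in $\theta$.
\end{prop}

\begin{proof}
Put $D=\sum_{j<n}(j+1)^2\pi_j\asymp\log n$. For each $j<n$, add $t(j+1)\pi_j/D$ to $\Gamma_e$ for the $n+j$ intervals of $j+1$ elements that meet $\{1,\dots,n\}$. By \eqref{dec}, this adds $t$ to each of $X_1,\dots,X_n$. The Kullback--Leibler divergence of this Gaussian shift is
$$
\frac{t^2}{2D^2}\sum_{j<n}(n+j)(j+1)^2\pi_j\le\frac{nt^2}D .
$$
Pinsker's inequality gives the bound on $\|P_{n,t}-P_{n,0}\|$.

For a Gaussian sequence, $\alpha_X(n)$ is at most the maximal correlation between finite linear combinations $U=\sum_{i\ge0}x_iX_{-i}$ and $U'=\sum_{i\ge0}y_iX_{n+i}$, see \cite{KR}. We have
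$$
\cov(X_0,X_k)=A_k=\int_0^\infty\e^{-tk}\varpi(t)\,\d t,\qquad\varpi(t)=\frac t{\e^t-1}\le1 .
$$
With $\hat x(t)=\sum_ix_i\e^{-ti}$, it follows that $\cov(U,U')=\int_0^\infty\e^{-nt}\hat x(t)\hat y(t)\varpi(t)\,\d t$. By the Cauchy--Schwarz inequality it suffices to prove
\begin{equation}\label{hardy}
\int_0^\infty\e^{-nt}\hat x(t)^2\,\d t\le\frac C{\log n}\v U .
\end{equation}
We use Hilbert's inequality in the form $\int_0^\infty\e^{-t}\hat z(t)^2\,\d t\le C\sum_iz_i^2$. Since $\v U\ge\pi_0\sum_ix_i^2$, the range $t>n^{-1/2}$ contributes at most $C\e^{-\sqrt n}\v U$ to \eqref{hardy}.

For $s\in(0,1]$ let $Q_s=\sum_{i,j}x_ix_j\e^{-s|i-j|}$ and $z_i=\sum_{j\le i}\e^{-s(i-j)}x_j$. Then
$$
Q_s=(1-\e^{-2s})\sum_iz_i^2,\qquad\hat x(t)=(1-\e^{-s-t})\hat z(t).
$$
Hilbert's inequality therefore gives $\int_0^s\hat x(t)^2\,\d t\le CsQ_s$. Divide by $s$ and integrate over $s\in[n^{-1/2},1]$ to obtain
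$$
\frac{\log n}2\int_0^{n^{-1/2}}\hat x(t)^2\,\d t\le C\int_0^1Q_s\,\d s\le C\int_0^\infty Q_s\,\varpi(s)\,\d s=C\v U .
$$
This proves \eqref{hardy}.
\end{proof}

\end{document}
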